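\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\OACC}{\textsf{OACC}\xspace}
\newcommand{\PUM}{\textsf{PUMax-}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\CP}{\textsf{CP}}
\newcommand{\astar}{\alpha_{\star}^{(\sigma)}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\ub}{\mathrm{ub}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Fences and Virtual Values: A Short Proof of the Design Space Theorem for Online Allocation with Convex Costs}
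\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sang, Sun and Tan recently described the optimal pricing rules for online allocation with convex costs (\OACC). For costs whose growth exponent runs from $\tau$ to $\sigma$, they showed that the best competitive ratio is $\sigma^{\sigma/(\sigma-1)}$, that infinitely many solutions of a singular differential equation attain it, and that an explicit cone bounds these solutions tightly. Their proof blows up the singular point of a planar dynamical system. Their lower bound first converts an arbitrary algorithm into a solution of the equation.

We give a short, self-contained proof that needs neither step. Certain rays through the origin can be crossed by solutions in only one direction. Read forward, this fact keeps a solution feasible. Read backward, it drives the solution into the origin. The lower bound comes from stopping a sequence of rising prices at a geometric time and exchanging two sums. The proof covers real exponents and randomized algorithms, and it does not require the cost to be analytic or to have monotone elasticity.
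\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A seller who produces resources at increasing marginal cost must be careful with early requests, because each unit sold makes the next one more expensive. \textit{Online allocation with convex costs} (\OACC) models this situation. The standard response is to inflate prices \cite{BGMS,HK}: after selling $y$ units under cost $f$, the seller charges the marginal cost $f'(\phi(y))$ at some larger quantity $\phi(y)$. The function $\phi$ is called a \textit{reserve function}.

Sang, Sun and Tan \cite{SST} study all reserve functions that solve the differential equation associated with a target ratio $\alpha$. They call this family the \textit{design space}. Their main result \cite[Theorems~1 and~2]{SST} identifies the optimal ratio, shows that infinitely many designs attain it, and gives the smallest cone containing them. Their proof, the only one we know of, has two demanding parts.
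\begin{itemize}
\item \textit{Resolving the singularity.} The equation has the form $0/0$ at the initial point $\phi(0)=0$. To obtain solutions leaving that point, they pass to a planar system, blow up the origin in polar coordinates, and use the resulting local phase portraits. The extremal solutions then need a separate convergence argument.
\item \textit{Turning algorithms into solutions.} For the lower bound, they show that every competitive algorithm gives rise to a solution of the equation, and then analyze the slope of that solution at infinity.
\end{itemize}

\smallskip
In this paper we replace both parts by elementary arguments. The only outside result we use is the textbook theorem on existence, uniqueness and continuous dependence for a nonsingular scalar equation.

\subsection{Our Contributions and Techniques}

We prove Theorems~1 and~2 and Proposition~1 of \cite{SST}, under the same numbers, together with the competitive guarantee that links designs to algorithms. Remarks~\ref{rem:hyp} and~\ref{rem:exception} compare our statements with the original ones.

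For the design space, we never start a solution at the origin. We start it on a ray $\phi=cy$ that solutions can only cross upward. To the right of the starting point, the solution stays above the ray and is therefore feasible. To the left, it is trapped between the ray and the diagonal $\phi=y$, so it must reach the origin. The same principle, applied to other rays, gives the enclosing cone and its tightness.

For the lower bound, we offer geometrically rising prices and stop at a geometric time. In expectation, any algorithm then earns what it would earn by selling its whole output at a fixed fraction of the final price. That fraction can be brought arbitrarily close to $1/\sigma$. Scaling the price by $1/\sigma$ scales the best possible profit by at most $\sigma^{-\sigma/(\sigma-1)}$, which is the bound.

\subsection{Further Related Work}

\textit{Allocation with production costs.} Blum, Gupta, Mansour and Sharma \cite{BGMS} introduced the model and the rule $\phi(y)=2y$. Huang and Kim \cite{HK} characterized the optimal ratio by a differential equation, computed it for power costs, and analyzed general linear rules. Our Lemma~\ref{lem:suff} is their primal--dual argument, and our hard instances are discrete versions of theirs. Azar et al.\ \cite{Azar} obtained order-optimal ratios for non-separable polynomial costs. For such costs, Ray, Sadeghi, Ratliff and Fazel \cite{RSRF} reached $\sigma^{\sigma/(\sigma-1)}$ with a single design. Tan, Leon-Garcia, Wu and Tsang \cite{TLWT} treated capacity limits.

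\textit{One-way barriers.} A curve that solutions cross in only one direction is a classical tool, called a \textit{fence} by Hubbard and West \cite{HW}. The comparison with power costs in Lemma~\ref{lem:sandwich} is from \cite[Appendix~C]{SST}, and so is the idea of starting solutions on a ray. There, the solutions are confined near the origin by trajectories obtained from the blow-up. Our observation is that the ray already confines them, so that the whole theorem follows from the comparison.

\textit{Virtual values.} Averaging over a random instance is Yao's method \cite{Yao}. The identity behind our lower bound is a discrete case of Myerson's formula expressing revenue through virtual values \cite{Myerson}.

\section{Problem Formulation, Assumptions, and Preliminaries}

We follow the model and terminology of \cite{SST}.

\subsection{Problem Formulation}

There are $m$ supply nodes, each with cost function $f$. Requests $t=1,\dots,T$ arrive in order, and $T$ is unknown. Request $t$ reveals values $v_{t,j}\ge0$ and weights $w_{t,j}\ge 0$. The algorithm must then commit to a vector $\mathbf{x}_t$ in $\mathcal{X}=\{\mathbf{x}\in\R_+^m:\sum_jx_j\le1\}$. Its objective is
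\[
\sum_{t,j}v_{t,j}x_{t,j}-\sum_jf\Big(\sum_tw_{t,j}x_{t,j}\Big).
\]
Let $\ALG$ be the algorithm's (expected) objective and $\OPT$ the offline maximum. For $\alpha\ge1$, the algorithm is \textit{$\alpha$-competitive} if $\OPT\le\alpha\cdot\ALG$ on every instance. We write $f^*(p)=\sup_{y\ge0}\,(py-f(y))$ for the best profit at unit price $p$.

\subsection{Assumptions}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
The cost $f$ is $C^1$ on $[0,\infty)$ and $C^3$ on $(0,\infty)$. It satisfies $f(0)=f'(0)=0$ and $f''(y)>0$ for $y>0$.
\end{assumption}

The \textit{elasticity} of a positive function $h$ is $Eh(y)=yh'(y)/h(y)$, its slope on a log--log plot.

\begin{definition}
Let $1<\tau\le\sigma$ be real. The cost $f$ is \textbf{strongly $(\tau,\sigma)$-elastic} if
\[
\tau-2\le Ef''(y)\le\sigma-2\qquad\text{for all }y>0.
\]
We call $\tau$ \textbf{sharp} if $Ef'(y)\to\tau-1$ as $y\to0$. We call $\sigma$ \textbf{sharp} if $Ef'(y)\to\sigma-1$ as $y\to\infty$.
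\end{definition}

A polynomial with nonnegative coefficients, lowest degree $\tau\geq2$ and highest degree $\sigma$ is an example in which both exponents are sharp.

\begin{remark}[Comparison of hypotheses]\label{rem:hyp}
In \cite{SST} it is also assumed that $f$ is analytic at $0$, and that $Ef'$ is non-decreasing with values in $[\tau-1,\sigma-1]$. Sharpness then just means that this interval cannot be shrunk. The proofs of the lower bound and of tightness in \cite[Appendices~B and~C]{SST} read the exponents in this way, and some such reading is necessary. For example, $y^2$ is strongly $(2,3)$-elastic but admits the ratio $4<3^{3/2}$.

The value $\tau=1$ is formally allowed in \cite{SST}, but it gives no further costs. Under the hypotheses just listed, $f$ vanishes at $0$ to some order $\tau_0\ge2$, and $Ef'$ increases from the limit $\tau_0-1$. Hence $Ef''=Ef'-1+E(Ef')\ge\tau_0-2$. So $\tau$ can always be replaced by the sharp exponent $\tau_0\ge\tau$.
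\end{remark}

\subsection{Preliminaries}

\subsubsection{Pseudo-utility maximization}

Given a continuous non-decreasing $\phi$, put $\varPhi=f'\circ\phi$. The algorithm $\PUM\phi$ starts from loads $y_{0,j}=0$. For request $t$ it chooses $\mathbf{x}_t$ to attain
\begin{equation}\label{eq:alg}
U_t=\max_{\mathbf{x}\in\mathcal{X}}\ \sum_j\Big(v_{t,j}x_j-\int_{y_{t-1,j}}^{y_{t-1,j}+w_{t,j}x_j}\varPhi(\eta)\dd\eta\Big),
\end{equation}
and it sets $y_{t,j}=y_{t-1,j}+w_{t,j}x_{t,j}$.

\subsubsection{The ODE for $\alpha$-competitive reserve functions}

The \textbf{design space} $\mathcal{S}(\alpha,f)$ consists of the continuous functions $\phi$ on $[0,\infty)$, called \textit{designs}, such that $\phi(0)=0$ and, for all $y>0$,
\begin{equation}\label{eq:ode}
\phi(y)\ge y,\qquad \phi'(y)=\alpha F(\phi(y),y),\qquad\text{where}\quad F(z,y)=\frac{f'(z)-f'(y)}{zf''(z)}.
\end{equation}
Designs are automatically non-decreasing, since $F(z,y)\ge0$ for $z\ge y$. When $\tau$ is sharp, Theorem~\ref{thm:main}(iii) shows that the equation also holds at $y=0$ as a limit.

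\begin{lemma}[Sufficiency]\label{lem:suff}
If $\alpha\ge1$ and $\phi\in\mathcal{S}(\alpha,f)$, then $\PUM\phi$ is $\alpha$-competitive.
\end{lemma}

The proof is in Appendix~\ref{app:suff}. We will not need a converse.

\section{Optimal Design Space}

We first rewrite the equation in a form with no singular point. We then state the main results.

\subsection{Connecting \OACC to a Nonsingular Scalar Equation}

Put $s=\ln y$ and $u=\phi(y)/y$. The origin moves to $s=-\infty$, rays become horizontal lines, and the equation in \eqref{eq:ode} becomes
\begin{equation}\label{eq:u}
\dot u=G(s,u),\qquad G(s,u)=\alpha F(ue^s,e^s)-u\quad(u\ge1).
\end{equation}
For the power cost $y^k$, with real $k>1$, the right-hand side does not depend on $s$. It equals
\[
g_k(u)=\alpha\int_{1/u}^1\xi^{k-2}\dd\xi-u=\frac{\alpha}{k-1}\big(1-u^{1-k}\big)-u .
\]
The zeros of $g_k$ are the positive roots of the \textit{characteristic polynomial} $\CP(\alpha,k)=u^k-\frac{\alpha}{k-1}(u^{k-1}-1)$ of \cite{SST}. A general cost lies between two power costs.

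\begin{lemma}[Comparison with Power Costs]\label{lem:sandwich}
If $f$ is strongly $(\tau,\sigma)$-elastic, then
\[
g_\sigma(u)\le G(s,u)\le g_\tau(u)\qquad\text{for all }s\in\R,\ u\ge1.
\]
If $G(s,c)=g_\sigma(c)$ for some $c>1$ and all $s$, then $f$ is a multiple of $y^\sigma$.
\end{lemma}

\begin{proof}
Integrating the bounds on $Ef''$ gives $\xi^{\sigma-2}\le f''(\xi z)/f''(z)\le\xi^{\tau-2}$ for $z>0$ and $0<\xi\le1$. Substitute this into
\begin{equation}\label{eq:F}
F(z,y)=\int_{y/z}^1\frac{f''(\xi z)}{f''(z)}\dd\xi .
\end{equation}
In the equality case, $f''(\xi z)=\xi^{\sigma-2}f''(z)$ for all $z>0$ and $\xi\in[1/c,1]$. So $f''(z)/z^{\sigma-2}$ is constant.
\end{proof}

\subsection{Characterizing the Design Space: Existence, Boundaries, and Geometry}

\paragraph{Notations.} Let $\astar=\sigma^{\sigma/(\sigma-1)}$, and suppose $\alpha\ge\astar$. Since $g_k'(u)=\alpha u^{-k}-1$, the function $g_k$ rises strictly from $g_k(1)=-1$ to the maximum $(\alpha-k\alpha^{1/k})/(k-1)$ at $u=\alpha^{1/k}$. It then falls strictly to $-\infty$. The maximum is nonnegative exactly when $\alpha\ge k^{k/(k-1)}$. Also $g_\tau\ge g_\sigma$. We can therefore write
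\[
\{u\geq 1:g_\sigma(u)\ge0\}=[\Delta_-,\Delta_+]\ \subseteq\ [\chi_-,\chi_+]=\{u\geq 1:g_\tau(u)\ge0\},\qquad \chi_->1.
\]
Here $\Delta_\pm$ are the positive roots of $\CP(\alpha,\sigma)$, and $\chi_\pm$ are those of $\CP(\alpha,\tau)$. We have $\Delta_-=\Delta_+$ exactly when $\alpha=\astar$, and the common value is then $\sigma^{1/(\sigma-1)}$. If $\tau<\sigma$, then $g_\tau(u)>g_\sigma(u)$ for $u>1$, so $\chi_-<\Delta_-$ and $\Delta_+<\chi_+$.

\subsubsection{The optimal ratio and the existence of designs}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\sigma>1$. Suppose that $Ef'\le\sigma-1$ and that $Ef'(y)\to\sigma-1$ as $y\to\infty$. Then no online algorithm, deterministic or randomized, is $\alpha$-competitive for any $\alpha<\astar$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The theorem applies in particular to every strongly $(\tau,\sigma)$-elastic cost with sharp $\sigma$, because \eqref{eq:F} gives $1/Ef'(z)=F(z,0)\ge1/(\sigma-1)$. For these costs, Lemma~\ref{lem:suff} and the next theorem show that the bound is attained.

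\begin{theorem}[Infinitely Many Designs in a Tight Cone]\label{thm:main}
Let $f$ be strongly $(\tau,\sigma)$-elastic and let $\alpha\ge\astar$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\mathcal{S}(\alpha,f)$ is infinite, unless $\alpha=\astar$ and $f$ is a multiple of $y^\sigma$. In that case its only element is $\sigma^{1/(\sigma-1)}y$.
\item Every design satisfies $\chi_-y\le\phi(y)\le\chi_+y$ for all $y\ge0$.
\item If $\tau$ is sharp, then every design is $C^1$ on $[0,\infty)$ with $\phi'(0)\in\{\chi_-,\chi_+\}$, and both slopes occur. Hence neither constant in \textup{(ii)} can be improved.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:exception}
The exception in (i) is absent from the statement of \cite[Theorem~2]{SST}, although the collapse to one line is noted in \cite[Section~3.2.3]{SST}. Part (i) shows that there is no other exception.
\end{remark}

\subsubsection{The boundaries of the design space}

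\begin{proposition}[Boundary Solutions]\label{prop:boundary}
In the setting of Theorem~\ref{thm:main}, there is a pointwise least design $\phi_\lb$ and a pointwise greatest design $\phi_\ub$. They satisfy
\begin{equation}\label{eq:chain}
\chi_-y\le\phi_\lb(y)\le\Delta_-y\le\Delta_+y\le\phi_\ub(y)\le\chi_+y\qquad(y\ge0).
\end{equation}
If $\tau$ is sharp, then $\phi_\lb'(0)=\chi_-$ and $\phi_\ub'(0)=\chi_+$. If $\sigma$ is sharp, then $\phi_\lb(y)/y\to\Delta_-$ and $\phi_\ub(y)/y\to\Delta_+$ as $y\to\infty$.
\end{proposition}

We prove Theorem~\ref{thm:main} and Proposition~\ref{prop:boundary} together in Appendix~\ref{app:design}.

\subsubsection{Geometric interpretation}

By Lemma~\ref{lem:sandwich}, solutions cross the rays of slope in $[\Delta_-,\Delta_+]$ only upward. As a result, every point of this inner cone lies on a design. They cross the rays of slope outside $[\chi_-,\chi_+]$ only downward, and no design leaves this outer cone. The boundary solutions run through the two gaps between the cones. For sharp exponents, they start tangent to the outer cone, and their slopes approach those of the inner one.

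\section{Conclusions and Future Work}

The design space theorem follows from one comparison with power costs and one fact about crossing rays. The matching lower bound follows from a single averaging identity. We have not revisited the applications in \cite[Section~4]{SST}. It would be interesting to know whether fences also shorten the analysis under hard supply constraints, where the equation changes form at $\phi=1$.

\appendix

\section{Proof of Lemma~\ref{lem:suff} (Sufficiency)}\label{app:suff}

The function $f^*(f'(z))=zf'(z)-f(z)$ has derivative $zf''(z)$. So \eqref{eq:ode} says that $(f^*\circ\varPhi)'=\alpha(\varPhi-f')$. Integrating from $0$ gives
\[
\int_0^y\varPhi(\eta)\dd\eta-f(y)=\frac1\alpha f^*(\varPhi(y)).
\]
Let $\lambda_j=\varPhi(y_{T,j})$ be the final price at node $j$. When we sum \eqref{eq:alg} over $t$, the integrals join up, and we obtain
\[
\ALG=\sum_tU_t+\frac1\alpha\sum_jf^*(\lambda_j).
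\]
Now let $(\hat{\mathbf{x}}_t)$ be an offline optimum, with final loads $\hat y_j$. For each $t$,
\[
\sum_j(v_{t,j}-w_{t,j}\lambda_j)\hat x_{t,j}
\le\sum_j\big(v_{t,j}-w_{t,j}\varPhi(y_{t,j})\big)\hat x_{t,j}
\le\sum_j\big(v_{t,j}-w_{t,j}\varPhi(y_{t,j})\big)x_{t,j}\le U_t .
\]
The middle inequality is the first-order optimality condition for \eqref{eq:alg}. The other two hold because $\varPhi$ is non-decreasing. Summing over $t$,
\[
\OPT\le\sum_tU_t+\sum_j\big(\lambda_j\hat y_j-f(\hat y_j)\big)\le\sum_tU_t+\sum_jf^*(\lambda_j)\le\alpha\cdot\ALG .
\]
The last step uses $U_t\ge0$, which holds because $\mathbf{0}\in\mathcal{X}$. \qed

\section{Proof of Theorem~\ref{thm:lower} (Lower Bound)}\label{app:lower}

Let $q=\sigma/(\sigma-1)$. Since $Ef'\to\sigma-1>0$, the marginal cost $f'$ is unbounded. Its inverse $z$ is therefore defined on $[0,\infty)$, and $f^*(p)=\int_0^pz$. The elasticity of $z$ is $1/Ef'(z)$, which is at least $q-1$ and tends to $q-1$. The limit gives $z(p)=p^{q-1+o(1)}$ as $p\to\infty$. The inequality gives $z(\theta p)\le\theta^{q-1}z(p)$ for $0<\theta\le1$, and integrating this yields
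\begin{equation}\label{eq:scale}
f^*(\theta p)\le\theta^qf^*(p).
\end{equation}

\paragraph{The instances.} Fix $r>1$ and put $p_n=r^n$. Phase $n$ consists of $\lceil z(p_n)\rceil$ requests of weight $1$, each with value $p_n$ at node $1$ and value $0$ elsewhere. Instance $\mathcal{I}_n$ consists of phases $0,\dots,n$. Serving $z(p_n)$ units in the last phase shows that $\OPT(\mathcal{I}_n)\ge f^*(p_n)$.

Take an $\alpha$-competitive algorithm, and let $a_i$ be the expected amount it allocates to node $1$ in phase $i$. Because the algorithm is online, $a_i$ is the same in every $\mathcal{I}_n$ with $n\ge i$. Put $Y_n=a_0+\dots+a_n$. By Jensen's inequality,
\begin{equation}\label{eq:each}
\frac1\alpha f^*(p_n)\le\sum_{i\le n}p_ia_i-f(Y_n)\qquad(n\ge0).
\end{equation}

\paragraph{Averaging.} Fix $0<\rho<r^{-q}$, and draw $N\geq0$ with $\Pr[N=n]=(1-\rho)\rho^n$. We have $Y_n\le(n+1)\lceil z(p_n)\rceil$ and $f^*(p_n)\le p_nz(p_n)$. Thus $p_nY_n$ and $f^*(p_n)$ are both at most $r^{qn+o(n)}$, and $p_NY_N$ and $f^*(p_N)$ have finite means. Exchanging sums of nonnegative terms,
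\[
\Ex\Big[\sum_{i\le N}p_ia_i\Big]=\sum_{i\ge0}(\rho r)^ia_i,
\qquad
\Ex[p_NY_N]=\frac{1-\rho}{1-\rho r}\sum_{i\ge0}(\rho r)^ia_i .
\]
The expected reward is therefore $\theta\,\Ex[p_NY_N]$, where $\theta=(1-\rho r)/(1-\rho)\in(0,1)$. Averaging \eqref{eq:each}, and then using the definition of $f^*$ and \eqref{eq:scale}, we get
\[
\frac1\alpha\Ex[f^*(p_N)]\le\Ex\big[\theta p_NY_N-f(Y_N)\big]\le\Ex[f^*(\theta p_N)]\le\theta^q\,\Ex[f^*(p_N)].
\]
As $0<\Ex[f^*(p_N)]<\infty$, it follows that $\alpha\ge\theta^{-q}$. Let $\rho\uparrow r^{-q}$ and then $r\downarrow1$. Then $\theta\to(q-1)/q=1/\sigma$, so $\alpha\ge\sigma^q=\astar$. \qed

\section{Proofs Related to the Design Space}\label{app:design}

In this appendix $f$ is strongly $(\tau,\sigma)$-elastic and $\alpha\ge\astar$.

\subsection{Preliminaries}

Since $G(s,1)=-1$, we extend $G$ to $\R^2$ by setting $G(s,u)=-1$ for $u<1$. The extended function is continuous and locally Lipschitz in $u$. By Lemma~\ref{lem:sandwich}, it satisfies $|G(s,u)|\le C(1+|u|)$ for a constant $C$. Under these three conditions, exactly one solution of $\dot u=G(s,u)$ passes through each point. It is defined on all of $\R$, and its value at each $s$ depends continuously on its initial value \cite{Walter}. We call these solutions \textit{trajectories}. By uniqueness, distinct trajectories never meet.

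Call a trajectory \textit{feasible} if $u\ge1$ everywhere and $e^su(s)\to0$ as $s\to-\infty$. By \eqref{eq:u}, the formula $\phi(y)=y\,u(\ln y)$ is a bijection from feasible trajectories to designs.

\begin{lemma}[Fences]\label{lem:fence}
Let $u$ be a trajectory and $c$ a constant. If $G(s,c)\ge0$ for all $s$ in an interval, then $\operatorname{sign}(u(s)-c)$ is non-decreasing on that interval. If $G(s,c)\le0$ there, it is non-increasing.
\end{lemma}

\begin{proof}
Write $G(s,u(s))-G(s,c)=b(s)(u(s)-c)$, with $b(s)=0$ where $u(s)=c$. The Lipschitz condition makes $b$ locally bounded. With $B(s)=\int_0^sb$, the locally Lipschitz function $e^{-B}(u-c)$ has derivative $e^{-B}G(s,c)$ almost everywhere. So it is monotone in the stated direction.
\end{proof}

\subsection{Existence of Solutions and the Linear Bounds}

\begin{lemma}[Inner Cone]\label{lem:inner}
Every trajectory that takes a value in $[\Delta_-,\Delta_+]$ is feasible.
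\end{lemma}

\begin{proof}
Let $u(s_0)=c\in[\Delta_-,\Delta_+]$. Since $G(\cdot,c)\ge g_\sigma(c)\ge0$, Lemma~\ref{lem:fence} gives $u\le c$ before $s_0$ and $u\ge c>1$ after $s_0$. Since $G(\cdot,1)<0$, it also gives $u>1$ before $s_0$. Thus $u>1$ everywhere, and $u$ is bounded as $s\to-\infty$.
\end{proof}

\begin{lemma}[Outer Cone]\label{lem:outer}
A trajectory is feasible if and only if $\chi_-\le u\le\chi_+$ everywhere.
\end{lemma}

\begin{proof}
The condition is sufficient because $\chi_->1$. Conversely, let $u$ be feasible. By Lemma~\ref{lem:sandwich}, its design has $\phi'\le\alpha/(\tau-1)$. As $\phi(0)=0$, it follows that $u$ is bounded.

Suppose that $u(s_0)=c\notin[\chi_-,\chi_+]$. Then $G(\cdot,c)\le g_\tau(c)<0$, so Lemma~\ref{lem:fence} gives $u\ge c$ before $s_0$ and $u\le c$ after $s_0$. Recall that $g_\tau$ increases on $[1,\chi_-]$ and decreases on $[\chi_+,\infty)$. Hence
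\[
\dot u\le g_\tau(u)\le g_\tau(c)<0
\]
holds for all $s\ge s_0$ if $c<\chi_-$, and for all $s\le s_0$ if $c>\chi_+$. Either case contradicts boundedness.
\end{proof}

This proves Theorem~\ref{thm:main}(ii).

\subsection{Boundary Solutions and Infinitely Many Solutions}

For fixed $s$, the map $u(0)\mapsto u(s)$ is continuous and increasing. So the condition $\chi_-\le u(s)\le\chi_+$ restricts $u(0)$ to a closed interval. By Lemma~\ref{lem:outer}, the feasible values of $u(0)$ form the intersection of these intervals, which is a compact interval $J$. By Lemma~\ref{lem:inner}, $J$ is nonempty.

The endpoints of $J$ give a least and a greatest feasible trajectory, $u_\lb$ and $u_\ub$. For every $s$, Lemma~\ref{lem:inner} supplies feasible trajectories through $(s,\Delta_-)$ and $(s,\Delta_+)$. Therefore
\begin{equation}\label{eq:uchain}
\chi_-\le u_\lb\le\Delta_-\le\Delta_+\le u_\ub\le\chi_+ ,
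\end{equation}
which is \eqref{eq:chain}.

There are infinitely many designs unless $J$ is a single point. In that case $u_\lb=u_\ub$, and \eqref{eq:uchain} forces $\Delta_-=\Delta_+=:\Delta$ and $u_\lb\equiv\Delta$. The first equality means $\alpha=\astar$. The second gives $G(\cdot,\Delta)\equiv0=g_\sigma(\Delta)$, so $f$ is a multiple of $y^\sigma$ by Lemma~\ref{lem:sandwich}.

Conversely, if $f$ is such a multiple and $\alpha=\astar$, we may apply \eqref{eq:uchain} with $\tau=\sigma$. All its terms then equal $\sigma^{1/(\sigma-1)}$. This proves Theorem~\ref{thm:main}(i).

\subsection{Tightness of the Linear Bounds}

One lemma handles both ends.

\begin{lemma}[Limiting Slopes]\label{lem:limit}
Suppose that $Ef'(y)\to k-1>0$ as $y\to0$ (respectively, $y\to\infty$). Then, as $s\to-\infty$ (respectively, $s\to+\infty$), every feasible trajectory converges to a zero of $g_k$, and $\dot u\to0$.
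\end{lemma}

\begin{proof}
The identity
\[
F(uy,y)=\frac{1}{Ef'(uy)}\Big(1-\exp\Big(-\int_y^{uy}Ef'(\eta)\frac{\mathrm{d}\eta}{\eta}\Big)\Big)
\]
shows that $G(s,u)\to g_k(u)$ at the given end, uniformly for $u\in[\chi_-,\chi_+]$. If a feasible trajectory $u$ had no limit, we could choose $c$ strictly between its lower and upper limits with $g_k(c)\ne0$. Near that end $G(\cdot,c)$ has constant sign, so by Lemma~\ref{lem:fence} the trajectory cannot oscillate across $c$. This is a contradiction. Hence $u$ has a limit $\ell$, and $\dot u\to g_k(\ell)$. Since $u$ is bounded, $g_k(\ell)=0$.
\end{proof}

Suppose $\tau$ is sharp, and apply the lemma with $k=\tau$. As $y\to0$, both $\phi(y)/y=u$ and $\phi'(y)=u+\dot u$ tend to the same limit $\ell\in\{\chi_-,\chi_+\}$. So every design is $C^1$ on $[0,\infty)$ with $\phi'(0)=\ell$. The only zero of $g_\tau$ in $[\chi_-,\Delta_-]$ is $\chi_-$, and the only one in $[\Delta_+,\chi_+]$ is $\chi_+$. Thus \eqref{eq:uchain} gives $\phi_\lb'(0)=\chi_-$ and $\phi_\ub'(0)=\chi_+$.

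If $\sigma$ is sharp, the lemma with $k=\sigma$ and \eqref{eq:uchain} likewise give $u_\lb\to\Delta_-$ and $u_\ub\to\Delta_+$ as $s\to+\infty$. This completes the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:boundary}. \qed

\end{document}
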